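\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\TT}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\Cox}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{\bf Chaos Does Not Imply the Fluctuation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the chaotic hypothesis, the Gallavotti-Cohen symmetry
should hold for a reversible chaotic system whose attractor fills the
phase space, even when the system is not Anosov. We show that it can
fail, and that the failure can be stable. We give an explicit,
real-analytic, reversible chain of $N$ coupled maps, with coupling
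independent of $N$. Its SRB measure describes almost every orbit, has
full support and nonzero Lyapunov exponents, and mixes exponentially.
Yet negative entropy production is exponentially more likely than the
fluctuation theorem allows, and the histories are not Gibbsian for any
continuous potential. The slope in the fluctuation relation can be made
arbitrarily small, and it stays small under all small reversible
perturbations. The cause is a Loschmidt echo which the steady state
produces by itself.
\end{abstract}

\section{Context and main observations.}

\subsection{Scope.}

Let $f$ be a diffeomorphism of a compact connected manifold $M$. We
call it reversible if $\theta f\theta=f^{-1}$ for a smooth involution
$\theta$. Put
\[
\sigma=-\ln|\det Df|,\qquad S_n=\sum_{j=0}^{n-1}\sigma\circ f^j .
\]
Suppose that the time averages of Lebesgue almost every point are given
by one measure $\rho$, and that the mean entropy production
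$\sbar=\rho(\sigma)$ is positive. With $w_n=S_n/(n\sbar)$, define the
slope
\begin{equation}\label{slope}
X_n(w,\delta)=\frac1{n\sbar w}\,
\ln\frac{\rho(|w_n-w|<\delta)}{\rho(|w_n+w|<\delta)} .
\end{equation}
The fluctuation theorem \cite{GC,Ru} concerns transitive Anosov maps.
It says that $X_n(w,\delta)$ tends to one, when first $n\to\infty$ and
then $\delta\to0$, for all $w$ in an interval containing $(0,1]$. It
also says that $\rho(e^{-\lambda S_n})$ and $\rho(e^{-(1-\lambda)S_n})$
have the same exponential growth rate. In particular $\rho(e^{-S_n})$
does not grow exponentially.

Few physical systems are Anosov. The chaotic hypothesis of \cite{GC}
asserts that this does not matter for reversible many particle systems,
and the slope one is its best known prediction. Maes \cite{Ma} traced
the symmetry to the Gibbs property of the law of the histories. He
suggested that the Anosov assumption is dispensable, and that one may
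assume the Gibbs property in its place. The symmetry has indeed been
proved for stochastic dynamics \cite{Ku,LS}, for Anosov flows
\cite{Ge}, for Gibbs and weak Gibbs measures of chaotic maps
\cite{MV,CJPS}, and for the weakly driven Lorentz gas \cite{DRZ}.

It is also known to fail in some circumstances: when the attractor is
not dense \cite{BG}, when the observable is unbounded or singular
\cite{ZC,BGGZ}, and in some systems without chaos \cite{JPR}.
Deviations seen in simulations have been debated \cite{ESR}. To our
knowledge it has remained open whether the symmetry can fail for a
smooth chaotic system on a compact phase space with a dense attractor.

We prove that it can. Our systems are chains with $m+2$ angles per
site, and $\theta$ changes the sign of half of the angles. They have
all the chaotic properties listed in the abstract, and we show the
following.
\begin{enumerate}
\item On an open set of reversible maps,
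$\limsup_nX_n(1,\delta)\le1.8/m$, whatever the length of the chain
(Theorem \ref{main}). The smallest example lives on $\TT^4$.
\item The steady state of the explicit chain is not even a weak Gibbs
measure (Theorem \ref{nogibbs}).
\item In a second open set, where both $\theta$ and $f\theta$ fix
submanifolds of half the dimension, as in mechanics, the symmetry fails
for a generic map (Theorem \ref{generic}).
\end{enumerate}

Several ingredients are borrowed. Overlapping attractors and repellers
are studied in \cite{GT}, and numerically, for torus maps combined with
M\"obius maps, in \cite{CKP}. Our proof that the attractor is dense
adapts the blenders of \cite{BD} and the argument of \cite{PuS}.
Contraction in a fractional moment goes back to \cite{LP}.

\subsection{Disclaimers.}

\noindent 1. The examples are strongly dissipative. We say nothing
about systems near equilibrium, or about the Green-Kubo formula.

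\noindent 2. They are kicked systems of angles. They do not come from a
Hamiltonian with a Gaussian thermostat.

\noindent 3. Failure on a whole open set uses a large fixed set of
$f\theta$. Without that we prove failure on a residual set only.

\noindent 4. We treat the total entropy production, and time goes to
infinity at fixed $N$. The coupling and the bounds on the slope do not
depend on $N$, but the size of the open sets may.

\noindent 5. We bound probabilities from below. We do not compute the
true rate function.

\subsection{Notation and definitions.}

We write $B_n(x,\epsilon)$ for the set of $z$ with
$d(f^jz,f^jx)<\epsilon$ for $0\le j\le n$. It is a history of length
$n$, seen with resolution $\epsilon$. Its time-reversal is
$B_n(\theta f^nx,\epsilon)$. From $f^n\theta f^n=\theta$ we get
\begin{equation}\label{odd}
S_n(\theta f^nx)=-S_n(x)+O(1).
\end{equation}
A smooth change of coordinates or of metric changes $S_n$ by a bounded
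amount, so it affects none of our statements.

The measure $\rho$ is {\em weak Gibbs} if for some continuous $\phi$,
with $\Phi_n=\sum_{j<n}\phi\circ f^j$,
\begin{equation}\label{wg}
\lim_{\epsilon\to0}\limsup_n\ \sup_x\frac1n
\big|\ln\rho(B_n(x,\epsilon))-\Phi_n(x)\big|=0 .
\end{equation}

The map is {\em partially hyperbolic} if there is a continuous
invariant splitting $TM=E^s\oplus E^c\oplus E^u$ such that, in a
suitable metric, $Df$ contracts $E^s$, expands $E^u$, and at each point
has rates on $E^c$ strictly between those on $E^s$ and $E^u$. We always
take $\dim E^s=\dim E^u$, so that $\theta$ exchanges these two bundles.
Partial hyperbolicity is an open condition, and the splitting depends
continuously on the map. For $C^2$ maps it is H\"older continuous
on $M$.

A {\em leaf} is an integral manifold of $E^u$. We write $W_r(z)$ for
the disc of radius $r$ around $z$ in its leaf, and $\vol^u$ for the
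volume in the leaves. The absolute Jacobians of $f^n$ along $E^s$ and
$E^u$ are $J^s_n$ and $J^u_n$. A {\em $u$-state} is an invariant
probability measure whose conditional measures on the leaves are
absolutely continuous. The letters $c,C$ denote positive constants.

\subsection{Main observation.}

For the Lebesgue measure, reversing a set of histories multiplies its
weight by $e^{-S_n}$. This is a change of variables \cite{ES}, and it
holds for every reversible map. The fluctuation theorem claims that
$\rho$ pays the same price.

In a steady state, however, the system has a past, and it can retrace
it. The map $f\theta$ is an involution which also reverses $f$. An
orbit that hits its fixed set $\Sigma$ runs through its own history
backwards. If the past was typical, the entropy production from then on
is $-\sbar$ per step.

Suppose that the leaves cross $\Sigma$. Since $\rho$ is smooth along
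leaves, the probability of following such an echo for $n$ steps is at
least of the order of the inverse unstable Jacobian along the reversed
orbit. That is the stable Jacobian along the original orbit. So
\[
\rho(w_n\approx-1)\gtrsim e^{-n\chi},\qquad \chi=-\rho(\ln J^s_1).
\]
Contraction along $E^c$ contributes to $\sbar$ but not to $\chi$. If it
is strong enough then $\chi<\sbar$, and the fluctuation theorem fails.

\subsection{Plan.}

Section 2 proves the echo bound for partially hyperbolic maps. Section
3 introduces the chain and states the three theorems. It then shows
that strong central contraction is compatible with a dense attractor,
and completes the proofs.

\section{Echoes in partially hyperbolic systems.}

\subsection{Steady states.}

We use the following known facts about $C^2$ partially hyperbolic maps.
For (U1) and (U2) see \cite{PeS}, \cite[Chapter 11]{BDV} and \cite{Do}.

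\medskip\noindent
(U1) There exist $u$-states. Their ergodic components are $u$-states,
and their supports are unions of leaves. Their conditional densities on
local leaves are bounded above and below, and are constant in any leaf
coordinates in which the unstable Jacobian is constant. In particular,
for a $u$-state $\rho$ and small $r$,
\begin{equation}\label{leafav}
\int\vol^u(G\cap W_{r}(z))\,\rho(dz)\le C\rho(G)
\quad\mbox{for all Borel sets }G.
\end{equation}
If $\mu_n$ is the normalized volume on a disc $W_r(z_n)$, with $r$
fixed, then every limit point of $\frac1n\sum_{j<n}f^j_*\mu_n$ is a
$u$-state.

\medskip\noindent
(U2) If $f_k\to f$ in $C^2$, every limit of $u$-states of $f_k$ is a
$u$-state of $f$.

\medskip\noindent
(U3) Suppose that every leaf is dense and that all ergodic $u$-states
have only negative exponents along $E^c$. Then there is exactly one
$u$-state, and it gives the time averages of Lebesgue almost every
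point \cite{BV,An}. The same applies to every power of $f$, so this SRB
measure is Bernoulli \cite{Le}.

\subsection{Echo inequality.}

For a set $E$ and a given $n$, put
\[
E_\epsilon=\bigcup_{x\in E}B_n(x,\epsilon),\qquad
E^*_\epsilon=\bigcup_{x\in E}B_n(\theta f^nx,\epsilon).
\]

\begin{thm}\label{echo}
Let $f$ be reversible, partially hyperbolic and $C^2$, and let $\rho$
be a $u$-state. Suppose that every leaf is dense, and that some leaf
meets the fixed set $\Sigma$ of $f\theta$ transversally. For every
$\epsilon>0$ there are $l,r,c>0$ such that
\begin{equation}\label{echoineq}
\rho\big(E_\epsilon\cap f^{-n-l}E^*_\epsilon\cap f^{-2n-l}G\big)
\ge c\int_EJ^s_n\,d\rho
\end{equation}
for all $n$, all Borel sets $E$, and all Borel sets $G$ which fill at
least half of the volume of every disc $W_r(z)$.
\end{thm}

\pf By transversality there is an open set of points whose local leaves
meet $\Sigma$. Every leaf enters this set. By compactness there is
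$r_0$ such that every disc $W_{r_0}(z)$ meets $\Sigma$. Take $r$ small,
with $(2+\mathrm{Lip}\,\theta)r<\epsilon$. Take $k\ge1$ with
$f^kW_r(z)\supset W_{r_0}(f^kz)$ for all $z$, and put $l=2k-1$.

Let $x\in E$. There is $v\in W_r(f^nx)$ with $f^kv\in\Sigma$. The
equation $f\theta f^kv=f^kv$ means $f^lv=\theta v$. Hence
\[
f^{l+j}v=\theta f^{-j}v\qquad\mbox{for all }j .
\]
Consider
\[
V=f^{-l-n}\big(G\cap W_r(f^{l+n}v)\big).
\]
Since $f^{-1}$ contracts leaves, $V\subset W_{2r}(f^nx)$, and so
$f^{-n}V\subset B_n(x,\epsilon)$. For $0\le j\le n$ the set $f^{l+j}V$
lies within distance $r$ of $\theta f^{-j}v$. That point lies within
$r\,\mathrm{Lip}\,\theta$ of $\theta f^{n-j}x$. Therefore
$f^lV\subset B_n(\theta f^nx,\epsilon)$. We conclude that
$V\subset f^nZ$, where $Z$ is the set on the left of (\ref{echoineq}).

Bounded distortion gives $\vol^u(V)\ge c/J^u_n(\theta v)$. Because
$f^n\theta=\theta f^{-n}$ and $\theta$ maps $E^s$ to $E^u$, the number
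$1/J^u_n(\theta v)$ is comparable to $J^s_n(f^{-n}v)$. This in turn is
comparable to $J^s_n(x)$, since $\ln J^s_1$ is H\"older continuous and
the backward orbits of $v$ and $f^nx$ converge exponentially. Thus
\[
\vol^u\big(f^nZ\cap W_{2r}(f^nx)\big)\ge c\,J^s_n(x),\qquad x\in E .
\]
Integrate over $E$, and use (\ref{leafav}) and the invariance of
$\rho$. \Cox

\subsection{Bound on the slope.}

\begin{prop}\label{bound}
In the setting of Theorem \ref{echo}, let $\rho$ be the only
$u$-state, and let $\sbar>0$. Then, for $-1\le w\le1$ and $\delta>0$,
\begin{equation}\label{lower}
\liminf_n\frac1n\ln\rho(|w_n+w|<\delta)\ge-\frac{1+w}2\,\chi .
\end{equation}
Consequently, for $0<w\le1$,
\[
\limsup_nX_n(w,\delta)\le\frac{1+w}{2w}\,\frac\chi\sbar,\qquad
\liminf_n\frac1n\ln\rho(e^{-S_n})\ge\sbar-\chi .
\]
\end{prop}

\pf By (U1), $\rho$ is ergodic. Let $\mu$ be the normalized volume on a
disc $W_r(z)$. For every fixed $k$,
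\[
\mu\Big(\Big|\frac{S_n}n-\sbar\Big|\Big)\le
\frac1n\sum_{j<n}f^j_*\mu\Big(\Big|\frac{S_k}k-\sbar\Big|\Big)+O(k/n).
\]
By (U1) the right side tends to $\rho(|S_k/k-\sbar|)$, uniformly in
$z$, and this is small for large $k$. So $S_n/n\to\sbar$ in
probability on all these discs, uniformly.

Fix $\gamma>0$, and take $\epsilon$ so small that $\sigma$ varies by
less than $\gamma$ over distances $\epsilon$. Write $n=n_1+n_2$ with
$n_1=\lfloor n(1+w)/2\rfloor$. Apply Theorem \ref{echo}, with $n_1$ in
the place of $n$, to
\begin{align*}
E&=\{|S_{n_1}-n_1\sbar|\le\gamma n,\ J^s_{n_1}\ge e^{-n_1\chi-\gamma n}\},\\
G&=\{|S_{n_2}-n_2\sbar|\le\gamma n\}.
\end{align*}
For large $n$ we have $\rho(E)\ge1/2$, and $G$ fills half of every
disc. Hence
$\rho(E^*_\epsilon\cap f^{-n_1}G)\ge ce^{-n_1\chi-\gamma n}$. On this
set $|S_n+wn\sbar|\le4\gamma n$, by (\ref{odd}). Letting $\gamma\to0$
proves (\ref{lower}). The bound on $X_n$ follows because the numerator
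in (\ref{slope}) is at most one. The last bound is the case $w=1$.
\Cox

\noindent{\bf Remark 1:} The inequality $\chi<\sbar$ says that the sum
of the exponents along $E^c\oplus E^u$ is negative. For an Anosov map
$E^c$ is absent and this sum is positive, so there is no conflict with
\cite{GC}.

\noindent{\bf Remark 2:} Take for $E$ a single typical history. Then
(\ref{echoineq}) says that, up to a change of resolution, its reversal
is at most $e^{n\chi+o(n)}$ times less likely. When $\chi<\sbar$, the
contraction rate therefore overestimates the statistical
irreversibility, which is the entropy production of \cite{Ma}.

\section{Failure of the fluctuation theorem for a chain.}

\subsection{The chain and the results.}

Let $\TT=\mathbb{R}/2\pi\mathbb{Z}$ and fix an even $m\ge2$. Each site
$i$ of a ring of $N$ sites carries $x_i=(q_i,p_i)\in\TT^2$ and
$y_i=(y_i^1,\dots,y_i^m)\in\TT^m$. Let $R$ change the sign of the last
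$m/2$ components of $y_i$. The time-reversal is
\[
\theta:\ (q_i,p_i,y_i)\mapsto(q_i,-p_i,Ry_i).
\]
Take a large multiple $\ell$ of $12$, and put
\[
A=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad
\Lambda=(2+\sqrt3)^\ell,\qquad a=0.9\ln\Lambda .
\]
Define $\psi^j(q,p)=\ell^{2j}q$ for $j\le m/2$, and
$\psi^j(q,p)=\ell^{2j}p$ for $j>m/2$. Let $F$ be the time $1/2$ map of
the flow $\dot x_i=0$,
\begin{equation}\label{flow}
\dot y_i^j=\sin p_i\Big[a\sin\big(y_i^j-\psi^j(x_i)\big)
+b\sum_{k=i\pm1}\sin(y_k^j-y_i^j)\Big].
\end{equation}
Let $L$ be the kick $(x_i,y_i)\mapsto(A^\ell x_i,Py_i)$, where either
$P=R$ or $P=1$. One checks that $\theta$ reverses both $F$ and $L$. It
therefore reverses the real-analytic map
\[
f=F\circ L\circ F .
\]
The $y_i^j$ can be viewed as interacting tracers in a compressible flow
which is stirred by the $x_i$. For $a=b=0$ the volume is conserved.

\begin{thm}\label{main}
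Given $m$, for all large $\ell$ there is $b_0>0$ with the following
property. For all $N\ge1$ and $|b|\le b_0$, the map $f$ has a $C^2$
neighborhood $\U$, among the maps reversed by $\theta$, such that:

\noindent{\rm(a)} Every map in $\U$ has an SRB measure $\rho$ which
gives the time averages of Lebesgue almost every point. It has full
support, has no zero Lyapunov exponent, is Bernoulli, and satisfies
$\sbar\ge Nma/2$. For $f$ itself, correlations of Lipschitz functions
decay exponentially.

\noindent{\rm(b)} If $P=R$, then every map in $\U$ satisfies, for all
$0<w\le1$ and $\delta>0$,
\[
\limsup_nX_n(w,\delta)\le\frac{1+w}{2w}\cdot\frac{1.8}m,\qquad
\liminf_n\frac1n\ln\rho(e^{-S_n})\ge\Big(1-\frac{1.8}m\Big)\sbar .
\]
\end{thm}

So the fluctuation theorem fails at the typical value $w=1$ already for
$m=2$. For large $m$ it fails on nearly all of $(0,1]$.

\begin{thm}\label{nogibbs}
For $P=R$, the SRB measure of $f$ is not weak Gibbs.
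\end{thm}

The involution $f\theta$ is conjugate to $L\theta$. For $P=R$ its fixed
set has codimension $N$. For $P=1$ the fixed sets of both $\theta$ and
$f\theta$ have half the dimension of $M$. The next result covers that
case too, and gives a violation as soon as $m\ge10$.

\begin{thm}\label{generic}
For either choice of $P$, the set $\U$ can be chosen to carry a
continuous function $w:\U\to(0,1)$ with the following property. Let
$2\le k\le\infty$. Among the $C^k$ maps in $\U$, with the $C^k$
topology, there is a dense set on which
$\limsup_nX_n(w,\delta)\le8/m$ for all $\delta>0$. There is a residual
set on which $\liminf_nX_n(w,\delta)\le8/m$ for all $\delta>0$.
\end{thm}

\subsection{Partial hyperbolicity.}

We work with the conjugate map and its reversal,
\[
T=F^{-1}fF=LF^2,\qquad \tau=F^{-1}\theta F=\theta F^2 .
\]
Parameters are chosen in the order $m,\ell,b_0,N,\U$. The symbol $o(1)$
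refers to $\ell\to\infty$. Unless stated otherwise, $|\cdot|$ is the
maximum over all components.

Write $x_i=u_i(1,\sqrt3)+s_i(1,-\sqrt3)$. Then $T$ multiplies $u$ by
$\Lambda$ and $s$ by $\Lambda^{-1}$. For $b=0$, the map $F^2$ acts on
each tracer by
\[
y\mapsto\psi+h_t(y-\psi),\qquad t=a\sin p,
\]
where $h_t$ is the flow of $\dot y=\sin y$. This is a M\"obius map of
the circle which fixes $0$ and $\pi$. We have
$h_t'(y)=(\cosh t-\sinh t\cos y)^{-1}$, and hence
\begin{equation}\label{hprime}
e^{-|t|}\le h_t'(y)\le\min\Big(e^{|t|},\frac{4e^{-|t|}}{\sin^2y}\Big).
\end{equation}
It multiplies the chord between $y$ and $y'$ by
$\sqrt{h_t'(y)h_t'(y')}$.

For $b\ne0$, the map $F^2$ is the uncoupled map preceded by
$(x,y)\mapsto(x,y+\xi(x,y))$. The latter is generated by the coupling
term pulled back by the uncoupled flow. That is a nearest neighbor
vector field of $C^1$ size at most $C_\ell|b|$. By Gronwall's
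inequality $|\xi|\le C_\ell|b|$, and the derivative of $\xi_i$ with
respect to the variables at site $k$ is at most
\begin{equation}\label{beta}
\beta_{ik}=(C_\ell|b|)^{\max(1,\,\mathrm{dist}(i,k))},
\end{equation}
after enlarging $C_\ell$. So for small $b_0$ the maps $T$ and $\tau$
are as $C^1$-close to the uncoupled ones as we wish, uniformly in $N$.

The rates of $T$ in the $y$ directions lie between $(2e^a)^{-1}$ and
$2e^a<\Lambda$. Hence $T$ is partially hyperbolic, $E^c$ consists of
the $y$ directions, and
\begin{equation}\label{chi}
c\Lambda^{-nN}\le J^s_n\le C\Lambda^{-nN}.
\end{equation}
The derivative of the new $y$ with respect to $x$ is at most
$C\ell^{2m}e^a$. It follows that the cone
\[
|\delta s|\le\Lambda^{-1}|\delta u|,\qquad
|\delta y|\le\eta|\delta u|,\qquad \eta=\Lambda^{-1/20},
\]
is mapped strictly into itself, by $T$ and by all nearby maps. It
contains $E^u$.

By a {\em cube} we mean a graph over a cube in $u$-space which is
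tangent to this cone. It is {\em standard} if its side is between $4$
and $8$. On a standard cube $y$ varies by at most $8\eta$, while every
$p_i$ makes more than a full turn.

\subsection{Entropy production.}

In this subsection $T$ is unperturbed, and $\alpha=1/50$. We write
$\langle\cdot\rangle$ for the average over $u$, and $|y_i-y_i'|$ for
the largest of the $m$ chords.

\begin{lem}\label{contract}
Take two standard cubes over the same set of $x$, with $s$ constant.
Let $y(n)$ and $y'(n)$ be the tracer coordinates of their $n$-th
iterates. Then
\[
\langle|y_i(n)-y_i'(n)|^\alpha\rangle\le2^{1-n}\quad\mbox{for all }i,
\qquad \langle\|D_yT^n\|^\alpha\rangle\le N2^{-n}.
\]
\end{lem}

\pf Cut the $u$-cube into equal pieces whose images are standard, and
repeat this at each step. For the current pair of cubes let $\Delta_i$
be the supremum of $|y_i-y_i'|$. On the image of one piece, the new
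value satisfies
\begin{equation}\label{rec}
\Delta_i^{\rm new}\le K_i\Big(\Delta_i+2\sum_k\beta_{ik}\Delta_k\Big).
\end{equation}
Here $K_i$ is the supremum of
$h'_{t_i}(y_i^j+\xi_i^j-\psi^j(x_i))$ over that piece, over $j$, and
over both cubes.

On each of the current cubes, $y_i^j+\xi_i^j$ is within $9\eta$ of a
constant $\bar y$. On one piece, $t_i$ and $\psi^j$ vary by less than
$\eta$. Let $u$ be any point of the piece and put
$d(u)=|\sin(\bar y-\psi^j(x_i))|$. By (\ref{hprime}), the corresponding
contribution to $K_i$ is at most $e^a$ if $d(u)\le20\eta$, and at most
$Ce^{-|t_i(u)|}d(u)^{-2}$ otherwise. Now $\psi^j$ and $p_i$ are affine
in $u_i$ and make at least one turn. So $d\le20\eta$ on a fraction at
most $C\eta$ of the cube, and
\[
\langle d^{-4\alpha}\rangle\le C,\qquad
\langle e^{-2\alpha|t_i|}\rangle\le C/a .
\]
By the Cauchy-Schwarz inequality,
\[
\langle K_i^\alpha\rangle\le Cm\big(\eta e^{\alpha a}+a^{-1/2}\big)\le1/4
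\]
for large $\ell$. By (\ref{beta}), $\sum_k(2\beta_{ik})^\alpha\le1$ for
small $b_0$. Raise (\ref{rec}) to the power $\alpha$ and average. We
find that $\max_i\langle\Delta_i^\alpha\rangle$ is at least halved at
each step. This proves the first bound.

For the second, let $\Delta_i$ be the supremum of the norm of
$\partial y_i(n)/\partial y(0)$. It starts at one and also obeys
(\ref{rec}). Sum over $i$. \Cox

\begin{prop}\label{entropy}
Every $u$-state $\rho$ of $T$ projects to the Haar measure in $x$, and
\begin{equation}\label{moment}
\rho(\|D_yT^n\|^\alpha)\le N2^{-n},\qquad
\rho(\sigma)=Nm\,\frac{2a}\pi\,(1+o(1)),
\end{equation}
with $o(1)$ uniform in $N$. It has exponential decay of correlations
for Lipschitz functions.
\end{prop}

\pf In the coordinate $u$ the unstable Jacobian is constant. By (U1),
$\rho$ is invariant under translations of $u$ along the leaves. It is
therefore an average of uniform measures on standard cubes, and its
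projection is the Haar measure. Lemma \ref{contract} gives the first
bound in (\ref{moment}).

Up to an error at most $N$, the function $\sigma$ is the sum over $i,j$
of $-\ln h'_{t_i}(\zeta_i^j)$, where
$\zeta_i^j=y_i^j+\xi_i^j-\psi^j(x_i)$. By (\ref{hprime}),
\[
|t|-\min\big(2a,\ln(4/\sin^2\zeta)\big)\le-\ln h_t'(\zeta)\le|t| .
\]
On a standard cube, $|\sin\zeta_i^j|\le1/\ell$ on a fraction at most
$C/\ell$. So the minimum has mean $O(\ln\ell)$, while $|t_i|$ has mean
$2a/\pi$. This gives $\rho(\sigma)$.

Let $Y_n(x)$ be the tracer coordinate of $T^n(A^{-n\ell}x,0)$. Lemma
\ref{contract}, with $y'=0$ as the second cube, gives
$\rho(|y-Y_n(x)|)\le CN2^{-n}$. The function $Y_n$ has Lipschitz
constant at most $C_\ell^n$. In a correlation at time $k$, replace $y$
by $Y_n(x)$ in both observables. What remains is a correlation of
Lipschitz functions for a hyperbolic toral automorphism, which is at
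most $CC_\ell^{2n}e^{-ck}$. Take for $n$ a small multiple of $k$. \Cox

\subsection{The attractor is dense.}

Now $T$ stands for any map close to $LF^2$ which is reversed by
$\tau$. The estimates use only its $C^1$ distance to the uncoupled map,
with a tolerance that depends on $\ell$ and not on $N$.

\begin{lem}\label{steer}
Let $I\subset\TT$ be an arc of length $1/(2\ell)$ and let
$y^*\in\TT^{mN}$. Every standard cube contains a cube of side
$\ell^{-2m-1}$ on which $p_i\in I$ and $|\psi(x_i)-y^*_i|\le10^{-3}$
for all $i$.
\end{lem}

\pf The variation of $s$ is at most $8/\Lambda$ and is negligible, so
we can treat the sites separately. Choose an interval of $u_i$, of
length $1/(4\ell)$, on which $p_i\in I$. On it $\psi^1$ makes many
turns. Choose a subinterval of length $10^{-4}\ell^{-2}$ on which
$\psi^1$ is near its target. On that subinterval $\psi^2$ makes many
turns. Continue up to $\psi^m$. \Cox

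Define an expanding and a contracting region by
\begin{align*}
\E&=\{2\le a\sin p_i\le3,\ |y_i-\psi(x_i)|\le1/50\ \mbox{ for all }i\},\\
\C&=\{2\le-a\sin p_i\le3,\ |y_i-\psi(x_i)|\le1/2\ \mbox{ for all }i\}.
\end{align*}
Since $e^3/50<1/2$, and since $\theta$ preserves $|y_i-\psi(x_i)|$, we
have $\tau\E\subset\C$. We use the norm
$\|\cdot\|=\max(|\delta u|,\Lambda^{1/2}|\delta s|,|\delta y|)$. The
{\em slice} of $z$ is the set of points $z+(0,\delta s,\delta y)$ at
distance at most $1/4$ from $z$.

\begin{lem}\label{blend}
Let $Q$ be a standard cube.

\noindent{\rm(a)} $Q$ contains a point whose forward orbit stays in
$\E$.

\noindent{\rm(b)} $TQ$ meets the slice of every point $z$.

\noindent{\rm(c)} Let $z\in\C$ and let $z'$ be in its slice. Moving
$Tz'$ along its leaf by at most $\Lambda^{-1}\|z'-z\|$, we reach a point
$z''$ in the slice of $Tz$ with $\|z''-Tz\|\le\frac12\|z'-z\|$.
\end{lem}

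\pf Let $\bar y$ be the tracer coordinate of one point of $Q$.

(a) Lemma \ref{steer} with $y^*=\bar y$ gives a subcube inside $\E$.
Its image contains a standard cube. Repeat, and intersect the nested
compact sets.

(b) Choose $y^*$ with each component within $1/20$ of that of
$Py(z)+\pi$, and at least $1/20$ away from that of $\bar y$. Apply
Lemma \ref{steer} with an arc on which $\sin p\ge1/2$. On the resulting
subcube $h_t(y-\psi)=\pi+o(1)$. So on its image the tracer coordinate
is within $1/10$ of $y(z)$.

That image contains a cube of side $\frac12\Lambda\ell^{-2m-1}$, on
which $s$ varies by at most $\Lambda^{-1}$. The lattice
$2\pi\mathbb{Z}^2$ is invariant under $A$. Hence every rectangle in the
$(u,s)$ plane with sides along the axes, and with area above a fixed
constant, contains a point of any translate of this lattice. So the
cube contains a point which differs from $z$ by $\delta u=0$ and
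$|\delta s|\le C\ell^{2m+1}/\Lambda$. This point is in the slice.

(c) On the slice we have $-3.1\le t_i\le-1.9$ and
$|y_i-\psi(x_i)|\le1$. There $h_t'<1/5$, and the derivative of the new
$y$ with respect to $s$ is at most $C\ell^{2m}$. So the uncoupled map
contracts the slice by a factor $1/4$ and keeps $\delta u=0$. For $T$,
the error is an arbitrarily small multiple of $\|z'-z\|$. We remove its
$u$ component by moving along the leaf. \Cox

\begin{prop}\label{dense}
Every leaf is dense.
\end{prop}

\pf Let $W$ be a leaf, and let $z$ satisfy $T^{-j}z\in\C$ for all
$j\ge1$. By (b), the leaf $T^{-n}W$ meets the slice of $T^{-n}z$.
Applying (c) $n$ times, we see that $W$ passes within $2^{-n}$ of $z$.
So $z$ is in the closure of every leaf, and then so are its iterates.

Every open set contains a piece of leaf, and some iterate of that piece
contains a standard cube. By (a), the points whose forward orbit
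eventually stays in $\E$ are dense. Applying $\tau$, we find that the
points whose backward orbit eventually stays in $\C$ are dense. These
are iterates of points $z$ as above. \Cox

\subsection{Failure on an open set.}

\noindent{\bf Proof of Theorem \ref{main}:} Let $T$ first be
unperturbed. By (\ref{moment}) and Jensen's inequality, there is $n$
such that $\rho(\ln\|DT^n|_{E^c}\|)\le-1$ for all its $u$-states. By
(U2), this integral is negative for all $u$-states of all nearby maps.
So their ergodic $u$-states have negative central exponents.

Proposition \ref{dense}, (U1) and (U3) now give a unique $u$-state
$\rho$, with all the qualitative properties in (a). By (U2) it depends
continuously on the map, and hence so do $\sbar$ and $\chi$. The rest
of (a) follows from Proposition \ref{entropy}. By (\ref{chi}) and
(\ref{moment}), the unperturbed map has
\[
\frac\chi\sbar=\frac{\pi}{1.8\,m}\,(1+o(1))<\frac{1.8}m .
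\]
This inequality persists on $\U$.

Let $P=R$. For the unperturbed map, $T\tau=L\theta$ is the linear
involution
\[
(u,s,y)\mapsto(\Lambda s,\Lambda^{-1}u,y).
\]
Its fixed set contains $\{u=\Lambda s\}$, with $y$ arbitrary. The leaf
through the origin has $s=0$ and meets this set transversally.

For a nearby map, the involution $\tau'=T\tau$ is close to $L\theta$.
The diffeomorphism $h=\frac12(\mathrm{id}+L\theta\tau')$ is close to
the identity and satisfies $h\tau'=L\theta h$. So the fixed set moves
only slightly in $C^1$. The same is true of local leaves, and the
transversal intersection persists. Part (b) now follows from
Proposition \ref{bound}. \Cox

\noindent{\bf Remark 3:} With the Lebesgue measure in the place of
$\rho$, the mean of $e^{-S_n}$ equals one for all $n$. So here the
transient and the stationary fluctuations have different exponential
rates, although the system mixes exponentially. The principle of
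regular entropic fluctuations of \cite{JPR} fails for these maps.

\subsection{Absence of the Gibbs property.}

\noindent{\bf Proof of Theorem \ref{nogibbs}:} Suppose that (\ref{wg})
holds for $T$. Fix $\gamma>0$, take $\epsilon$ small, and then take $n$
large. Apply Theorem \ref{echo} with $E=B_n(x,\epsilon)$ and $G=M$. By
(\ref{chi}), the set
\[
Z=B_n(x,2\epsilon)\cap T^{-n-l}B_n(\tau T^nx,C\epsilon)
\]
has measure at least $c\Lambda^{-nN}e^{\Phi_n(x)-\gamma n}$. Here $C$
depends only on $\tau$.

Split $Z$ according to the positions, to precision $\epsilon$, at the
times from $n$ to $n+l$. The number of pieces does not depend on $n$.
Each piece lies in a set $B_{2n+l}(z,4C\epsilon)$ with $z\in Z$. By
(\ref{wg}) and the continuity of $\phi$,
\[
\rho(Z)\le e^{\Phi_n(x)+\Phi_n(\tau T^nx)+\gamma n}.
\]
Compare the two bounds and recall that $x$ is arbitrary. Using
(\ref{wg}) once more, we get
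\begin{equation}\label{allballs}
\rho(B_n(z,\epsilon))\ge\Lambda^{-nN}e^{-4\gamma n}
\qquad\mbox{for every }z .
\end{equation}

By (\ref{odd}), the measure $\tau_*\rho$ gives mass at least $1/2$ to
the set $\{S_n\le-n\sbar/2\}$. It projects to the Haar measure, so it
gives mass at most $C\Lambda^{-nN}$ to each $B_n(z,2\epsilon)$. That
set therefore contains $c\Lambda^{nN}$ points $z$ whose sets
$B_n(z,\epsilon)$ are disjoint. On all these sets $S_n\le0$. By
(\ref{allballs}), $\rho(S_n\le0)\ge ce^{-4\gamma n}$.

On the other hand, $S_n\le0$ implies $\|D_yT^n\|\ge1$. So
(\ref{moment}) gives $\rho(S_n\le0)\le N2^{-n}$. This is a
contradiction when $4\gamma<\ln2$. \Cox

\subsection{Generic failure.}

When the fixed sets are smaller, a typical leaf misses them. We show
that one well chosen leaf is enough, and that it can be made to hit.

Since $A^{12}\equiv1\bmod12$, the point $O$ with $x_i=(0,\pi/6)$ and
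$y_i^j=\pi$ is fixed by the unperturbed $T$. At $O$ the central
multipliers have modulus close to $e^{-a/2}$. So $O$ is a saddle, its
unstable manifold $W(O)$ is a leaf, and it persists on $\U$. We put
$w=\sigma(O)/\sbar$, which is close to $\pi/4$.

Put $\nu=1.01\ln\Lambda$ and $\nu'=0.49a$. After shrinking $\U$, we have
$\|DT^j\|\le Ce^{\nu j}$ and $\sigma(O)\ge Nm\nu'$, and the stable
multipliers of $O$ have modulus less than $e^{-\nu'}$.

\begin{lem}\label{cycle}
If $W(O)$ contains a fixed point $z_0$ of $\tau$, then for all
$\delta>0$
\[
\liminf_n\frac1n\ln\rho(|w_n+w|<\delta)>-\frac8m\,\sigma(O).
\]
\end{lem}

\pf We have $T^jz_0=\tau T^{-j}z_0\to\tau O$, and
$\sigma(\tau O)=-\sigma(O)$. So for small $\epsilon$ and large $n$, the
inequality $|w_n+w|<\delta$ holds on the ball of radius
$r=\epsilon e^{-\nu n}$ around $z_0$.

We bound the measure of this ball. Applying a fixed iterate, we may
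assume that $z_0$ lies in a small local unstable manifold of $O$. Since
$\rho$ has full support, the local leaves close to $O$ carry positive
measure. Each of them crosses the local stable manifold of $O$. By the
graph transform, its $j$-th image contains a graph over the local
unstable manifold, at distance at most $Ce^{-\nu'j}$ from it.

Take $j=\nu'^{-1}\ln(1/r)+O(1)$. Then this graph meets the ball in a
set of volume at least $cr^N$. The preimage of that set in the original
leaf has volume at least $cr^Ne^{-N\nu j}$. By (U1) and invariance, the
ball has measure at least $cr^{N(1+\nu/\nu')}$. Finally,
\[
N\nu(1+\nu/\nu')<3.7Na<\frac{7.6}m\,\sigma(O).
\]
\Cox

\begin{lem}\label{connect}
The hypothesis of Lemma \ref{cycle} holds on a $C^k$-dense subset of
$\U$.
\end{lem}

\pf The torus $\{p=0,\ y=0\}$ consists of fixed points of $\tau$, and
its image under $T$ contains a standard cube. By Lemma \ref{blend}(a),
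it contains a point $z_0$ with $T^jz_0\in\E$ for all $j\ge1$. Then
$T^{-j}z_0\in\C$ for all $j\ge1$. If $z_0\in W(O)$ we are done, so
assume the contrary.

Fix a standard cube $Q\subset W(O)$. Choose a compact disc
$D\subset W(O)$ around $O$ such that $T^{-1}D\subset D$, and such that
$D$ contains all points within leaf distance one of $TQ$. Start from a
point of $TQ$ in the slice of $T^{-n}z_0$, and apply Lemma
\ref{blend}(c) $n$ times. We obtain $z_n\in W(O)$ with
$\|z_n-z_0\|\le2^{-n}$.

The displacements along leaves shrink under $T^{-1}$. So for
$1\le j\le n$ the point $T^{-j}z_n$ is within $\Lambda^{-1}$ of the
slice of $T^{-j}z_0$, and it has $|a\sin p_i|\ge1$. For $j\ge n$ it
lies in $D$. Hence there is a neighborhood $V=\tau V$ of $z_0$,
independent of $n$, which misses $D$ and all the points $T^{-j}z_n$
with $j\ge1$.

Take diffeomorphisms $H_n$, supported in $V$, with $H_nz_n=z_0$ and
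$H_n\to\mathrm{id}$ in $C^\infty$. Put
\[
\tau_n=H_n^{-1}\tau H_n,\qquad T_n=(T\tau)\,\tau_n .
\]
As a product of two involutions, $T_n$ is reversed by $\tau_n$. It
equals $T$ outside $V$, so the backward orbit of $z_n$ is unchanged and
still converges to $O$. Therefore $H_nT_nH_n^{-1}$ is reversed by
$\tau$, has $z_0$ on the unstable manifold of $O$, and tends to $T$.
\Cox

\noindent{\bf Proof of Theorem \ref{generic}:} Since
$\sbar w=\sigma(O)$, the two lemmas give the statement about a dense
set. For given $n_0$ and $\delta$, consider the maps for which
\[
\rho(|w_n+w|<\delta)>e^{-8n\sigma(O)/m}\qquad\mbox{for some }n\ge n_0 .
\]
They form a dense set, by the two lemmas. They form an open set,
because $\rho$, $w_n$ and $w$ depend continuously on the map.
Intersect these sets over all $n_0$ and all rational $\delta>0$. \Cox

\section{Concluding remark.}

Reversibility, a dense attractor, nonzero exponents and fast mixing do
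not together imply the fluctuation theorem, however large the system.
Nor do they imply the Gibbs property on which the derivation in
\cite{Ma} rests. A correct version of the chaotic hypothesis needs a
further condition. For maps as in Proposition \ref{bound}, one
necessary condition is $\sbar\le\chi$, and it can be read off from the
Lyapunov spectrum. Whether a condition of this kind is also sufficient,
in particular near equilibrium, remains open.

\end{document}
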